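\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}
\usepackage[capitalise]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Orb}{\operatorname{Orb}}

\title{Characterizing Random Serial Dictatorship with Indifferences\\ by Weak Group-Strategy-Proofness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the random assignment of indivisible objects to agents who may have ties in their preferences.
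For strict preferences, top trading cycles from random endowments gives the same lottery as random serial dictatorship (RSD).
So does every efficient, strategy-proof, and nonbossy mechanism whose roles are assigned uniformly at random.
These theorems leave out indifferences, under which efficient trading mechanisms are bossy.
We prove that RSD is, up to welfare equivalence, the only lottery over Pareto efficient and weakly group-strategy-proof mechanisms that treats equals equally.
The result holds on every domain of weak preferences that contains the strict ones, and under every M-convex constraint on the numbers of agents assigned to the objects.
It extends the equivalence between RSD and trading from random endowments to weak preferences.
Because it does not assume nonbossiness, it is new even for house allocation with strict preferences.
The conclusion can fail if only coalitions of fewer than half of the agents are prevented from manipulating.
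\end{abstract}

\section{Introduction}

There are two standard ways to distribute indivisible objects by lottery.
Random serial dictatorship (RSD) draws an order of the agents and lets them choose in turn.
Alternatively, one can deal out the objects at random and let the agents exchange them by top trading cycles (TTC).
\citet{Knuth1996} and \citet{AS1998} discovered that the two procedures give the same distribution over allocations.
\citet{Bade2020} proved that this holds much more generally.
If a mechanism is Pareto efficient (PE), strategy-proof (SP), and nonbossy, then assigning the agents to its roles uniformly at random yields RSD.
Here, nonbossiness means that no agent can change the allocation without changing her own object.

These results assume strict preferences.
Both procedures have efficient and strategy-proof versions for weak preferences \citep{Svensson1994,AM2011,JM2012}, but to our knowledge it has remained open whether their equivalence survives.
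Bade's hypotheses do not suit this question.
With indifferences, no individually rational, PE, and SP mechanism for a housing market with three or more agents is nonbossy \citep{JM2012}.
Strong group-strategy-proofness, which under strict preferences amounts to SP and nonbossiness \citep{Papai2000}, becomes incompatible with PE \citep{Ehlers2002}.

The trading mechanisms for weak preferences do satisfy \emph{weak} group-strategy-proofness (WGSP): no coalition can misreport so that each of its members strictly gains \citep{Ahmad2021,Kawase2026}.
We show that this property suffices for the equivalence.
To handle ties, we use an idea of \citet{Kawase2026}, who commits an agent to an indifference class instead of an object and observes that the other agents still face a matroid constraint.
He uses this observation to construct a mechanism, and we use it to prove uniqueness.

\subsection{Our results}

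We consider markets in which the vector counting the agents at each object must lie in an M-convex set.
This allows multiple copies, outside options, and nested lower and upper quotas.
We prove that a lottery over PE and WGSP mechanisms that treats equals equally is welfare-equivalent to RSD (\Cref{thm:main}).
Both equal treatment and welfare equivalence refer to the joint distribution of the indifference classes that the agents receive.
The theorem applies to every preference domain containing all strict orders.

It follows that every PE and WGSP mechanism turns into RSD when its roles are assigned at random (\Cref{cor:sym}).
For strict preferences, this strengthens Bade's theorem from strong to weak group-strategy-proofness.
For weak preferences, it gives the equivalence between RSD and trading from random endowments (\Cref{cor:endow}).
The same proof handles priority tiers (\Cref{cor:tiers}) and extends the axiomatization of RSD by \citet{Basteck2025} to indifferences (\Cref{cor:local}).
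Finally, large coalitions matter for the theorem.
With $2k$ agents, it is not enough to exclude manipulations by fewer than $k$ agents (\Cref{prop:small}).

\subsection{Related work}

The equivalence of RSD and randomized TTC was extended to wider families of trading mechanisms by \citet{PS2011}, \citet{Carroll2014}, and \citet{Bade2020}.
The closest result to ours is due to \citet{Basteck2025}.
For strict preferences and objects with capacities, he characterizes RSD by ex post efficiency, equal treatment of equals, and probabilistic Maskin monotonicity, and he derives Bade's theorem from this characterization.
For deterministic mechanisms, his monotonicity axiom is equivalent to SP together with nonbossiness.
We adopt his notion of equal treatment.
The proof of our \Cref{prop:isolate} also shares the outline of his proof, which starts from the least demanded objects and ends with a group of agents who have identical reports.
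His argument rearranges a report without changing the probability of an allocation, and this step is unavailable for bossy mechanisms.
We replace it with a cancellation identity derived from WGSP.
\citet{PT2024} give a different characterization of RSD for strict preferences, based on obvious strategy-proofness.

Ex post efficiency, equal treatment, and SP alone do not determine RSD \citep{Erdil2014,BE2025}, and \citet{BH2026} study the market sizes for which they do.
\citet{PT2023} show that these axioms allow the distribution over allocations to change while every agent's own lottery stays the same.
Our \Cref{prop:small} uses the same idea of altering correlations.
\citet{BGR2023} formulate the uniqueness of RSD as a problem in linear algebra, which is also our point of view.

For housing markets with indifferences, \citet{Ahmad2021} proves that the top trading absorbing sets mechanisms of \citet{AM2011} and the top cycles rules of \citet{JM2012} are WGSP.
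\citet{Suzuki2023} extend TTC to M-convex constraints with strict preferences.
The top-class trading cycles mechanism (TCTC) of \citet{Kawase2026} accommodates both constraints and indifferences.
That paper does not consider lotteries.
Our \Cref{lem:residual} is the version of its Lemma~1 for counting vectors.

\section{Preliminaries}\label{sec:prelim}

Let $O$ be a nonempty finite set.
We abbreviate $S\cup\{o\}$ and $S\setminus\{o\}$ to $S+o$ and $S-o$.
Let $\chi_o\in\Z^O$ be the unit vector of $o$, and put $b(S)\coloneqq\sum_{o\in S}b(o)$ for $b\in\Z^O$.
A nonempty finite set $\B\subseteq\Z^O$ is \emph{M-convex} if, whenever $b,b'\in\B$ and $b(o)>b'(o)$, some $o'$ with $b(o')<b'(o')$ satisfies $b-\chi_o+\chi_{o'}\in\B$ and $b'+\chi_o-\chi_{o'}\in\B$.
All members of $\B$ have the same coordinate sum, called the \emph{rank} of $\B$.
For an M-convex set $\B\subseteq\Z_+^O$, define $\rho(S)\coloneqq\max_{b\in\B}b(S)$.
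We need three known facts.
\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=3em]
\item\label{F1} The function $\rho$ is nondecreasing and submodular.
A vector $b\in\Z_+^O$ lies in $\B$ if and only if $b(O)=\rho(O)$ and $b(S)\le\rho(S)$ for all $S\subseteq O$ \citep[Chapter~4]{Murota2003}.
\item\label{F2} The Minkowski sum of M-convex sets is M-convex \citep[Chapter~4]{Murota2003}.
\item\label{F3} Let $(X_j)_{j\in J}$ be a finite family of subsets of $O$.
There are representatives $x_j\in X_j$ with $|\{j\mid x_j\in S\}|\le\rho(S)$ for all $S\subseteq O$ if and only if $\rho(\bigcup_{j\in K}X_j)\ge|K|$ for all $K\subseteq J$.
This is Rado's theorem for polymatroids \citep{Welsh1971,McDiarmid1975}.
\end{enumerate}

\subsection{Markets and mechanisms}

A \emph{market} $(I,O,\B,\D)$ consists of agents $I=\{1,\ldots,n\}$, objects $O$, an M-convex set $\B\subseteq\Z_+^O$ of rank $n$, and a \emph{domain} $\D$.
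The domain is a set of complete and transitive relations on $O$ that contains every strict order.
An \emph{allocation} $\mu\colon I\to O$ is \emph{feasible} if $\sum_{i\in I}\chi_{\mu(i)}\in\B$.
Thus, permuting the assigned objects among the agents preserves feasibility.
For example, capacities $q\in\Z_+^O$ with $q(O)\ge n$ give $\B=\{b\in\Z_+^O\mid b\le q,\ b(O)=n\}$.
House allocation is the case of unit capacities, and an outside option is an object of capacity $n$.

A \emph{mechanism} $\Phi$ maps each profile $\succsim_I\in\D^I$ to a feasible allocation.
A feasible allocation is PE at a profile if no feasible allocation is weakly better for all agents and strictly better for one.
A mechanism is PE if it always selects such an allocation.
A nonempty coalition $Q$ \emph{manipulates} $\Phi$ if there are a profile $\succsim_I$ and reports $\succsim'_Q\in\D^Q$ with $\Phi_i(\succsim'_Q,\succsim_{-Q})\succ_i\Phi_i(\succsim_I)$ for all $i\in Q$.
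The mechanism is WGSP if no coalition manipulates it, and SP if no single agent does.

\subsection{Random mechanisms}

A \emph{random mechanism} $\Psi$ maps each profile to a distribution over feasible allocations.
It is \emph{ex post PE} if it puts positive probability only on PE allocations.
It is \emph{universally WGSP} if it can be run by drawing a WGSP mechanism from a distribution that does not depend on the reports.

Given a profile and an indifference class $T_i$ of each $\succsim_i$, consider the probability that every agent $i$ receives an object of $T_i$.
Two random mechanisms are \emph{welfare-equivalent} if all these probabilities agree.
At strict profiles, they then have the same distribution over allocations.
A random mechanism \emph{treats equals equally} if exchanging $T_i$ and $T_j$ preserves this probability whenever ${\succsim_i}={\succsim_j}$.

The \emph{symmetrization} of a mechanism $\Phi$ draws a uniformly random permutation $\sigma$ of $I$ and assigns $\Phi_j(\succsim_{\sigma(1)},\ldots,\succsim_{\sigma(n)})$ to agent $\sigma(j)$.
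We say that agent $\sigma(j)$ plays role $j$.
Every symmetrization treats equals equally.

\emph{Serial dictatorship} for weak preferences \citep{Svensson1994} starts with the set of all feasible allocations.
In a given order, each agent discards the allocations that are not best for her among those that remain.
A fixed rule then selects one survivor.
All survivors give each agent the same class, and they are PE.
The mechanism is WGSP because the earliest member of a coalition already receives her best class among the allocations left by her predecessors.
RSD uses a uniformly random order.
It is ex post PE and universally WGSP, and it treats equals equally.

\section{The method}\label{sec:method}

We regard the difference of two random mechanisms as a multilinear form.
Group incentives force this form to vanish on a large family of arguments, which we call tests.
Fixing indifference classes allows us to restrict the form to a smaller market.

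\subsection{Labels and tests}

A \emph{label} is a pair $\ell=(\succsim,T)$ of a report ${\succsim}\in\D$ and one of its indifference classes.
Its \emph{envy set} $U$ consists of the objects ranked strictly above $T$.
The label is \emph{sharp} if $T$ is a singleton $\{x\}$, and in that case $(U,x)$ is its \emph{position}.
For $x\notin U$, we write $\langle U,x\rangle$ for an arbitrarily chosen label with a strict report and position $(U,x)$.

Let $\Lambda$ be the set of labels.
For a tuple $t=((\succsim_i,T_i))_{i\in I}\in\Lambda^I$, let $p_\Psi(t)$ be the probability that $\Psi(\succsim_I)$ assigns each agent $i$ an object of $T_i$.
We view the elements of $\R^\Lambda$ as linear combinations of labels.
For a function $g\colon\Lambda^J\to\R$ and vectors $z=(z_j)_{j\in J}$ in $\R^\Lambda$, define
\[
 g[z]\coloneqq\sum_{s\in\Lambda^J}g(s)\prod_{j\in J}z_j(s_j).
\]

Take a real vector space with one basis vector $[S]$ for each nonempty proper subset $S$ of $O$, and set $[\emptyset]=[O]=0$.
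Let $\partial$ be the linear map sending a label with class $T$ and envy set $U$ to $[U\cup T]-[U]$.
A \emph{test} is an element of $\R^\Lambda$ in the kernel of $\partial$.
The following vectors are tests, since their images telescope.
\begin{enumerate}[label=\textup{(T\arabic*)},leftmargin=3em]
\item\label{T1} The sum of all labels with a given report.
\item\label{T2} The difference of two sharp labels with the same position.
\item\label{T3} The vector $\ell+\langle U+x,y\rangle-\langle U,y\rangle-\langle U+y,x\rangle$, where $\ell$ is sharp with position $(U,x)$ and $y\notin U+x$.
\item\label{T4} The vector $(\succsim,T)-\sum_{o\in T}(\succ',\{o\})$, where $\succ'$ is a strict order obtained by breaking the ties of $\succsim$.
\end{enumerate}

A nonempty set $S\subseteq O$ is an \emph{upper set} of $\succsim$ if each object in $S$ is strictly preferred to each object outside $S$.
For such a set, let $e(\succsim,S)$ be the sum of the labels $(\succsim,T)$ with $T\subseteq S$.
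We call $e(\succsim,O)$ a \emph{total}.
If $S$ is an upper set of both $\succsim$ and $\succsim'$, we call $e(\succsim,S)-e(\succsim',S)$ a \emph{contrast}.
A random mechanism $\Psi$ has the \emph{cancellation property} if $p_\Psi[z]=0$ whenever each $z_i$ is a total or a contrast and at least one is a contrast.
The next lemma is our only use of incentives in proving the characterization.

\begin{lemma}\label{lem:cancel}
Every universally WGSP random mechanism has the cancellation property.
\end{lemma}

\begin{proof}
By linearity, it suffices to consider a WGSP mechanism $\Phi$.
Let $Q\ne\emptyset$ be the set of agents with a contrast, say $z_i=e(\succsim_i^0,S_i)-e(\succsim_i^1,S_i)$, and let $z_i=e(\succsim_i,O)$ for $i\notin Q$.
For $\varepsilon\in\{0,1\}^Q$, consider the profile in which each $i\in Q$ reports $\succsim_i^{\varepsilon_i}$ and each $i\notin Q$ reports $\succsim_i$.
For $i\in Q$, let $a_i(\varepsilon)=1$ if $i$ receives an object of $S_i$ at this profile, and let $a_i(\varepsilon)=0$ otherwise.
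For a function $a$ on $\{0,1\}^Q$, write $\Delta a\coloneqq\sum_\varepsilon(-1)^{\sum_i\varepsilon_i}a(\varepsilon)$.
Then $p_\Phi[z]=\Delta\prod_{i\in Q}a_i$.

We show that this number is zero by induction on $|Q|$.
First, $\Delta\prod_{i\in Q'}a_i=0$ for each proper subset $Q'$ of $Q$.
For $Q'=\emptyset$, this holds because the product is constant.
Otherwise, it follows from the induction hypothesis, applied separately to each value of $(\varepsilon_i)_{i\in Q\setminus Q'}$.
Expanding the product therefore gives
\[
 \Delta\prod_{i\in Q}(1-a_i)=(-1)^{|Q|}\,\Delta\prod_{i\in Q}a_i.
\]
If the two sides are nonzero, then neither product vanishes identically.
Hence, there are $\varepsilon$ and $\varepsilon'$ with $a_i(\varepsilon)=0$ and $a_i(\varepsilon')=1$ for all $i\in Q$.
Let $\varepsilon$ describe the true preferences.
By reporting according to $\varepsilon'$, every $i\in Q$ moves from outside her upper set $S_i$ into it.
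This contradicts WGSP.
\end{proof}

\begin{lemma}\label{lem:tests}
Suppose that $\Psi$ and $\Psi'$ have the cancellation property, and let $h=p_\Psi-p_{\Psi'}$.
Then $h[z]=0$ whenever every $z_i$ is a test.
\end{lemma}

\begin{proof}
If every $z_i$ is a total, then $p_\Psi[z]=p_{\Psi'}[z]=1$.
Thus, $h[z]=0$ whenever each $z_i$ is a total or a contrast.
By multilinearity, it remains to show that totals and contrasts span the tests.
For a fixed report, the vectors $e(\succsim,S)$ are the partial sums of its labels, so these vectors together form a basis of $\R^\Lambda$.
We have $\partial e(\succsim,S)=[S]$.
Hence, in the expansion of a test in this basis, the coefficients belonging to any fixed $S\ne O$ sum to zero.
Such a vector is a linear combination of contrasts and totals.
\end{proof}

\subsection{Residual market}

We call a tuple $t=((\succsim_i,T_i))_{i\in I}$ \emph{efficient} for $\B$ if some feasible allocation $\mu$ with $\mu(i)\in T_i$ for all $i$ is PE at $\succsim_I$.
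If $\Psi$ is ex post PE, then $p_\Psi$ vanishes on all other tuples.

Fix labels $t_f=(\succsim_f,T_f)$ for the agents $f$ in a proper subset $F$ of $I$.
Following \citet{Kawase2026}, we leave their objects undetermined and define the \emph{residual constraint}
\[
 \B_F\coloneqq\Bigl\{b\in\Z_+^O\Bigm| b+\sum_{f\in F}\chi_{y_f}\in\B\text{ for some choice of }y_f\in T_f\ (f\in F)\Bigr\}.
\]

\begin{lemma}\label{lem:residual}
If $\B_F$ is nonempty, then it is an M-convex set of rank $n-|F|$.
If $s\in\Lambda^{I\setminus F}$ and $(t_F,s)$ is efficient for $\B$, then $s$ is efficient for $\B_F$.
\end{lemma}

\begin{proof}
Each set $\{-\chi_o\mid o\in T_f\}$ is M-convex.
By \ref{F2}, so is the sum of these sets and $\B$, and $\B_F$ consists of the nonnegative vectors in this sum.
An exchange between two nonnegative vectors produces nonnegative vectors, which proves the first claim.

Let $\mu$ witness the efficiency of $(t_F,s)$.
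Its restriction to $I\setminus F$ is feasible for $\B_F$.
A Pareto improvement of this restriction under $\B_F$ would extend to a feasible allocation in which each $f\in F$ receives an object of $T_f$.
That allocation would Pareto dominate $\mu$.
\end{proof}

The following example shows on a small scale how tests determine a probability.

\begin{example}
There are two agents and three objects $a,b,c$ of unit capacity.
Let $\succsim$ rank $a$ first and tie $b$ with $c$, and let $a\succ^*b\succ^*c$.
Let $h=p_\Psi-p_{\mathrm{RSD}}$, where $\Psi$ is ex post PE and universally WGSP and treats equals equally.
Give agent~1 the test $(\succsim,\{b,c\})-(\succ^*,\{b\})-(\succ^*,\{c\})$ and agent~2 the total $e(\succ^*,O)$.
Only two of the nine resulting tuples are efficient, and \Cref{lem:cancel,lem:tests} give
\[
 h\bigl((\succsim,\{b,c\}),(\succ^*,\{a\})\bigr)=h\bigl((\succ^*,\{b\}),(\succ^*,\{a\})\bigr).
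\]
Now give both agents the total $e(\succ^*,O)$.
The two efficient tuples assign $a$ and $b$ in the two possible ways.
Their values under $h$ sum to zero, and they coincide by equal treatment.
Thus, both sides of the display are zero.
\end{example}

\section{Main results}\label{sec:main}

We can now state the characterization.

\begin{theorem}\label{thm:main}
In every market, a random mechanism that is ex post PE, is universally WGSP, and treats equals equally is welfare-equivalent to RSD.
\end{theorem}

RSD has the three properties, so they characterize it up to welfare equivalence.
The proof has two steps.
\Cref{prop:isolate} deals with sharp labels, and \Cref{prop:unique} reduces the general case to this one.

Permuting the roles of a mechanism preserves PE and WGSP, which gives the following consequence.

\begin{corollary}\label{cor:sym}
In every market, the symmetrization of every PE and WGSP mechanism is welfare-equivalent to RSD.
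\end{corollary}

By the result of \citet{Ahmad2021}, this covers the top trading absorbing sets mechanisms and the top cycles rules in housing markets with indifferences.
To obtain a trading mechanism for an arbitrary market, we use Theorem~1 of \citet{Kawase2026}.
It concerns agents with weak preferences over pairwise disjoint sets $E_i$, where a choice of one element from each $E_i$ is feasible if it is a base of a given rank-$n$ matroid.
For every feasible endowment and every priority order, it states that TCTC is PE, WGSP, and individually rational.
The last property means that each agent weakly prefers her assignment to her endowment.

Put $E_i=\{i\}\times O$, and take as bases the sets $X\subseteq I\times O$ whose counting vector $(|X\cap(I\times\{o\})|)_{o\in O}$ lies in $\B$.
To check basis exchange, let $X,X'$ be bases with counting vectors $b,b'$, and let $(i,o)\in X\setminus X'$.
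If $b(o)\le b'(o)$, replace $(i,o)$ by a pair $(i',o)\in X'\setminus X$.
Otherwise, replace it by a pair $(i',o')\in X'\setminus X$, where $o'$ is given by M-convexity.
Thus, TCTC is a PE and WGSP mechanism in our market, and \Cref{cor:sym} applies.

\begin{corollary}\label{cor:endow}
Let $o_1,\ldots,o_n$ be objects with $\sum_j\chi_{o_j}\in\B$.
Deal them to the agents uniformly at random, give the recipient of $o_j$ the $j$th priority, and run TCTC.
The resulting random mechanism is welfare-equivalent to RSD.
In particular, its distribution of classes does not depend on $o_1,\ldots,o_n$.
\end{corollary}

\Cref{subsec:structure} describes efficient tuples by chains of sets, and \Cref{subsec:isolate} uses these chains to construct tests.
\Cref{subsec:unique} proves \Cref{thm:main} and two extensions.
\Cref{subsec:small} treats small coalitions.

\subsection{Structure of efficient tuples}\label{subsec:structure}

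In this subsection and the next, $J$ is a nonempty set of agents and $\B\subseteq\Z_+^O$ is an M-convex set of rank $|J|$.
We will apply the results to a residual market.
A tuple is \emph{sharp} if all its labels are sharp.

Let $t\in\Lambda^J$ be sharp and efficient, with positions $(U_j,x_j)$.
We say that agent $j$ \emph{holds} $x_j$, and we write $J(S)\coloneqq\{j\in J\mid x_j\in S\}$.
Feasibility gives $|J(S)|\le\rho(S)$.
A set $S\subseteq O$ is \emph{closed} for $t$ if $|J(S)|=\rho(S)$ and $U_j\subseteq S$ for every $j\in J(S)$.

\begin{lemma}\label{lem:closed}
The closed sets of a sharp efficient tuple have the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item The sets $\emptyset$ and $O$ are closed, and so are unions and intersections of closed sets.
\item For every $j\in J$, some closed set contains $U_j$ and does not contain $x_j$.
\item If $S$ is closed and $W$ is maximal among the closed proper subsets of $S$, then $U_j\subseteq W$ for every $j\in J(S)$.
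\end{enumerate}
\end{lemma}

\begin{proof}
The sets $\emptyset$ and $O$ are closed by definition.
If $S$ and $S'$ are closed, submodularity gives
\[
 |J(S\cup S')|+|J(S\cap S')|=\rho(S)+\rho(S')\ge\rho(S\cup S')+\rho(S\cap S').
\]
Hence, the feasibility inequalities for $S\cup S'$ and $S\cap S'$ hold with equality.
Both sets inherit the condition on envy sets, proving (i).

For (ii), fix $u\in U_j$.
Put $X_j=\{u\}$ and $X_i=U_i+x_i$ for $i\ne j$.
Representatives as in \ref{F3} would form a feasible allocation by \ref{F1}, and this allocation would be a Pareto improvement.
Hence, there is a $K\subseteq J$ such that $W_u\coloneqq\bigcup_{i\in K}X_i$ satisfies $\rho(W_u)\le|K|-1$.
We have $K-j\subseteq J(W_u)$ and $|J(W_u)|\le\rho(W_u)$.
It follows that $j\in K$, $J(W_u)=K-j$, and $|J(W_u)|=\rho(W_u)$.
Thus, $W_u$ is closed, contains $u$, and does not contain $x_j$.
The union of the sets $W_u$ over $u\in U_j$ proves (ii).

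For (iii), the claim is immediate if $x_j\in W$.
If $x_j\in S\setminus W$, let $W'$ be the set given by (ii).
The set $W\cup(W'\cap S)$ is a closed subset of $S$ that misses $x_j$, so it equals $W$.
Therefore, $U_j\subseteq W'\cap S\subseteq W$.
\end{proof}

A \emph{layering} of $t$ consists of a chain of closed sets
\[
 O=S_0\supsetneq S_1\supsetneq\cdots\supsetneq S_r=\emptyset
\]
and a \emph{mark} $m_k$ in each layer $L_k\coloneqq S_{k-1}\setminus S_k$, such that $U_j\subseteq S_k$ whenever $x_j\in L_k$.
By \Cref{lem:closed}(iii), any initial segment $S_0,\ldots,S_k$ with these properties extends to a layering: we repeatedly pass to a maximal closed proper subset and choose any mark.
In particular, a layering exists.

The \emph{defect} of an agent $j$ with $x_j\in L_k$ is $|S_k\setminus U_j|$ if $x_j=m_k$, and $|S_k\setminus U_j|+1$ otherwise.
It is zero exactly when her position is $(S_k,m_k)$.
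Let $d_k$ be the sum of the defects of the agents holding objects of $L_k$.
The \emph{signature} of the layering is
\[
 (|L_1|,d_1,|L_2|,d_2,\ldots,|L_r|,d_r).
\]
We compare signatures lexicographically.
None is a proper prefix of another, because the layer sizes are positive and sum to $|O|$.

\subsection{Isolating an orbit}\label{subsec:isolate}

For $P\subseteq J$, let $\Orb_P(t)$ be the set of tuples obtained from $t$ by permuting the labels of the agents in $P$.
We show that suitable tests remove everything from the support of a function except one such orbit.

\begin{proposition}\label{prop:isolate}
Let $g\colon\Lambda^J\to\R$ be a nonzero function supported on sharp efficient tuples.
There are a tuple $t$ with $g(t)\ne0$, a set $P\subseteq J$ of agents having the same report in $t$, and tests $z=(z_j)_{j\in J}$ involving only sharp labels such that
\[
 g[z]=\sum_{s\in\Orb_P(t)}g(s).
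\]
\end{proposition}

\begin{proof}
\emph{Choice of the tuple.}
Let $\G$ consist of the tuples obtained from the support of $g$ by permuting labels among the agents.
All of them are sharp and efficient.
Choose a tuple in $\G$ and a layering of it with the smallest possible signature, and denote this layering by $(S_k)$ and $(m_k)$.
Let $\succ^*$ be a strict order that ranks $L_r$ first, then $L_{r-1}$, and so on, with $m_k$ first within $L_k$.
All tuples in $\G$ with the same positions as the chosen one admit this layering, with the same signature.
Among them, let $t$ have the largest number of agents reporting $\succ^*$.
We thus have the following two properties.
\begin{enumerate}[label=\textup{(M\arabic*)},leftmargin=3em]
\item\label{M1} No tuple in $\G$ has a layering with a smaller signature.
\item\label{M2} No tuple in $\G$ with the same positions as $t$ has more agents reporting $\succ^*$.
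\end{enumerate}
Both properties survive a permutation of the labels of $t$, so we may assume that $g(t)\ne0$.
Let $(U_j,x_j)$ be the positions in $t$, let $J_k\coloneqq\{j\mid x_j\in L_k\}$, and let $P$ be the set of agents reporting $\succ^*$ in $t$.

Consider any label with report $\succ^*$.
If its object lies in $S_k$, then its envy set is contained in $S_k$.
If its object lies in $L_k$, then its envy set contains $S_k$, with equality only for the object $m_k$.
In particular, each agent of $J_k\cap P$ has position $(S_k,m_k)$ in $t$.

\medskip
\emph{Choice of the tests.}
For $j\in P$, let $z_j=e(\succ^*,O)$.
An agent $j\in J_k\setminus P$ has one of three types.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.5em]
\item If $(U_j,x_j)=(S_k,m_k)$, let $z_j=t_j-(\succ^*,\{m_k\})$.
\item If $U_j\ne S_k$, choose $y_j\in S_k\setminus U_j$.
\item If $U_j=S_k$ and $x_j\ne m_k$, put $y_j=m_k$.
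\end{enumerate}
For types (b) and (c), let
\begin{equation}\label{eq:square}
 z_j=t_j+\langle U_j+x_j,y_j\rangle-\langle U_j,y_j\rangle-\langle U_j+y_j,x_j\rangle.
\end{equation}
These are tests by \ref{T1}--\ref{T3}.
By construction,
\begin{equation}\label{eq:inside}
 \text{for $j\in J_k\setminus P$, each label in $z_j$ has its object and its envy set inside $S_{k-1}$.}
\end{equation}

Call $s\in\G$ \emph{admissible} if $z_j(s_j)\ne0$ for all $j$.
Permuting labels within $P$ preserves admissibility.
Only admissible tuples contribute to $g[z]$, and every $s\in\Orb_P(t)$ has $\prod_jz_j(s_j)=1$.
It therefore suffices to prove that each admissible $s$ lies in $\Orb_P(t)$.

\medskip
\emph{Identification of the admissible tuples.}
Fix an admissible $s$.
We prove by induction on $k=0,\ldots,r$ that, after its labels are suitably permuted within $P$,
\begin{enumerate}[leftmargin=3em]
\item[$(\mathrm H_k)$] the agents of $J_1\cup\cdots\cup J_k$ have the same positions in $s$ as in $t$, and all other agents hold objects of $S_k$ in $s$.
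\end{enumerate}
The case $k=0$ is trivial.
Assume $(\mathrm H_{k-1})$.
The agents of $J_k\cup\cdots\cup J_r$ then have their envy sets in $s$ inside $S_{k-1}$, by \eqref{eq:inside} and the choice of $\succ^*$.
Hence, $S_0,\ldots,S_{k-1}$ and their marks form an initial segment of a layering of $s$, with the same values $d_1,\ldots,d_{k-1}$ as for $t$.
Any maximal closed proper subset of $S_{k-1}$ continues this segment, so \ref{M1} gives
\begin{equation}\label{eq:size}
 |W|\le|S_k|\quad\text{for every $W\subsetneq S_{k-1}$ that is closed for $s$.}
\end{equation}

We claim that $S_k$ is closed for $s$.
Suppose first that an agent of $P$ holds an object of $L_k$ in $s$.
Her envy set contains $S_k$.
Take the closed set that \Cref{lem:closed}(ii) provides for her, and intersect it with $S_{k-1}$.
The result is a closed proper subset of $S_{k-1}$ containing $S_k$, and it equals $S_k$ by \eqref{eq:size}.
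Suppose next that no agent of $P$ holds an object of $L_k$ in $s$.
By $(\mathrm H_{k-1})$ and \eqref{eq:inside}, all agents of $J_{k+1}\cup\cdots\cup J_r$ then hold objects of $S_k$, and their envy sets lie inside $S_k$.
There are $\rho(S_k)$ such agents because $S_k$ is closed for $t$.
By feasibility, no other agent holds an object of $S_k$.
This proves the claim.

By \eqref{eq:size}, $S_k$ is a maximal closed proper subset of $S_{k-1}$ for $s$.
\Cref{lem:closed}(iii) shows that every agent holding an object of $L_k$ in $s$ has her envy set inside $S_k$.
Thus, $S_0,\ldots,S_k$ with marks $m_1,\ldots,m_k$ extends to a layering of $s$.
Moreover, exactly $\rho(S_{k-1})-\rho(S_k)=|J_k|$ agents hold objects of $L_k$ in $s$.

We now compare the values of $d_k$ for $s$ and $t$.
An agent of $P$ who holds an object of $L_k$ has position $(S_k,m_k)$ in either tuple and contributes zero.
Every other agent holding an object of $L_k$ in $s$ belongs to $J_k\setminus P$, by $(\mathrm H_{k-1})$ and \eqref{eq:inside}.
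An agent of type (a) has the same position in both tuples.
Let $j\in J_k$ have type (b) or (c), so that her defect in $t$ is positive, and suppose that $s_j\ne t_j$.
\begin{itemize}[leftmargin=2em]
\item For type (b), either she holds $y_j\in S_k$ and contributes nothing to $d_k$, or she has position $(U_j+y_j,x_j)$ and her defect falls by one.
\item For type (c), the envy sets $U_j+x_j$ and $U_j+y_j$ meet $L_k$, which is impossible for an agent holding an object of $L_k$.
Hence, she has position $(U_j,y_j)=(S_k,m_k)$, and her defect is zero.
\end{itemize}
Thus, no contribution increases, and $s_j\ne t_j$ for such an agent would make $d_k$ smaller for $s$ than for $t$.
By \ref{M1}, we have $s_j=t_j$ for all $j\in J_k$ of type (b) or (c).

All agents of $J_k\setminus P$ therefore keep their positions.
Consequently, exactly $|J_k\cap P|$ agents of $P$ hold objects of $L_k$ in $s$, each with position $(S_k,m_k)$.
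Permute the labels within $P\cap(J_k\cup\cdots\cup J_r)$ so that these are the agents of $J_k\cap P$.
This establishes $(\mathrm H_k)$.

At $k=r$, the permuted tuple $s$ has the same positions as $t$.
The two tuples agree on $P$, where the position determines the label, and on the agents of types (b) and (c).
An agent of type (a) with $s_j\ne t_j$ would be an additional agent reporting $\succ^*$, contrary to \ref{M2}.
Hence, $s=t$ after a permutation within $P$.
\end{proof}

\subsection{Indifferences and equal treatment}\label{subsec:unique}

We prove uniqueness in a slightly more general form.
Suppose that the agents are partitioned into linearly ordered \emph{tiers}.
A random mechanism \emph{respects the tiers} if the following holds for any two agents with the same report.
If they share a tier, they are treated equally in the sense of \Cref{sec:prelim}.
Otherwise, the agent in the higher tier receives a weakly better object with probability one.
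With a single tier, this is equal treatment of equals.

\begin{proposition}\label{prop:unique}
Fix a market and a partition into tiers.
Any two ex post PE random mechanisms that have the cancellation property and respect the tiers are welfare-equivalent.
\end{proposition}

\begin{proof}
Let $\Psi$ and $\Psi'$ be two such mechanisms, and suppose that $h=p_\Psi-p_{\Psi'}$ is nonzero.
Its support consists of efficient tuples.
Choose a tuple in the support with as few nonsharp labels as possible.
Let $F$ be the set of agents with nonsharp labels in this tuple, and let $t_F$ be their labels.
For $f\in F$, let $z_f$ be a test of the form \ref{T4} for $t_f$.
Thus, $z_f$ is $t_f$ minus a sum of sharp labels.

Put $J=I\setminus F$.
For $s\in\Lambda^J$, define $g(s)=h(t_F,s)$ if $s$ is sharp and $g(s)=0$ otherwise.
Then $g$ is nonzero.
Let $z_J$ be any tests involving only sharp labels.
In the expansion of $h[z_F,z_J]$, a term that gives some $f\in F$ a sharp label has fewer than $|F|$ nonsharp labels and hence vanishes.
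Together with \Cref{lem:tests}, this yields
\begin{equation}\label{eq:restrict}
 g[z_J]=h[z_F,z_J]=0.
\end{equation}
If $J=\emptyset$, this reads $h(t_F)=0$, a contradiction.

Otherwise, \Cref{lem:residual} shows that $\B_F$ is M-convex of rank $|J|$ and that $g$ is supported on tuples efficient for $\B_F$.
Apply \Cref{prop:isolate} to this residual market.
With \eqref{eq:restrict}, we obtain a tuple $t_J$ with $g(t_J)\ne0$ and a set $P$ of agents with a common report such that
\begin{equation}\label{eq:orbit}
 \sum_{s\in\Orb_P(t_J)}h(t_F,s)=0.
\end{equation}
In every nonzero term, agents of $P$ in higher tiers hold weakly better objects than those in lower tiers.
This determines the multiset of labels that each tier receives within $P$.
Any two nonzero terms therefore differ by a permutation among agents with the same report and the same tier, and so they are equal.
Thus, the sum in \eqref{eq:orbit} is a positive multiple of $g(t_J)\ne0$, a contradiction.
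\end{proof}

Even if $\B$ is given by unit capacities, $\B_F$ need not be given by capacities.
This is why \Cref{prop:isolate} is needed for more general constraints already in ordinary house allocation with ties.

\begin{proof}[Proof of \Cref{thm:main}]
By \Cref{lem:cancel}, both the given random mechanism and RSD have the cancellation property.
Apply \Cref{prop:unique} with a single tier.
\end{proof}

\emph{Tiered RSD} runs serial dictatorship in an order drawn uniformly from those that list higher tiers first.
It respects the tiers.
Indeed, if a later agent received a better object than an earlier agent with the same report, the earlier agent would have preferred the allocation with their objects exchanged, and that allocation was still available to her.
\Cref{lem:cancel} and \Cref{prop:unique} now give the following result.

\begin{corollary}\label{cor:tiers}
Every ex post PE and universally WGSP random mechanism that respects the tiers is welfare-equivalent to tiered RSD.
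\end{corollary}

\Cref{prop:unique} also applies to random mechanisms that are not given as lotteries over WGSP mechanisms.
Call $\Psi$ \emph{local} if $p_\Psi(t)$ depends on each label only through its class and its envy set.
For strict preferences, the monotonicity axiom of \citet{Basteck2025} requires that the probability of an allocation not fall when all envy sets weakly shrink.
It implies locality, so the next statement extends his characterization.

\begin{corollary}\label{cor:local}
Let $\D$ consist of all strict orders or of all weak orders.
Every local and ex post PE random mechanism that treats equals equally is welfare-equivalent to RSD.
\end{corollary}

\begin{proof}
We verify the cancellation property.
Given a contrast $e(\succsim,S)-e(\succsim',S)$, let ${\succsim''}\in\D$ have upper set $S$, agree with $\succsim'$ on $S$, and agree with $\succsim$ outside $S$.
The contrast and the vector $e(\succsim,O)-e(\succsim'',O)$ coincide once labels with the same class and envy set are identified.
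By locality, we may replace every contrast in $p_\Psi[z]$ by such a difference of totals.
Each choice of totals has value one, and the signs cancel.
\end{proof}

\citet{Bade2020} and \citet{Basteck2025} also allow a null object $o_0$ that every agent must rank strictly last.
Our proofs cover this variant, with $\D$ required to contain only the strict orders that rank $o_0$ last.
The set $O-o_0$ is then closed for every sharp efficient tuple.
This is immediate if nobody holds $o_0$, and it follows from \Cref{lem:closed}(ii) otherwise.
In \Cref{prop:isolate}, we minimize over layerings with $L_1=\{o_0\}$.
Inequality \eqref{eq:size} is then trivial for $k=1$, holders of $o_0$ have defect zero, and all auxiliary orders can be chosen with $o_0$ last.

\subsection{Small coalitions}\label{subsec:small}

We finish by showing that WGSP cannot be replaced by immunity to coalitions of any fixed size.

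\begin{proposition}\label{prop:small}
Let $k\ge2$, and consider $2k$ agents and $2k$ objects of unit capacity, with any domain $\D$.
There is a PE mechanism that no coalition of fewer than $k$ agents manipulates and whose symmetrization is not welfare-equivalent to RSD.
\end{proposition}

\begin{proof}
For $j=1,\ldots,k$, let pair $j$ consist of agents $2j-1$ and $2j$, and name the objects $a_j$ and $b_j$.
Pair indices are taken modulo $k$.
The \emph{$j$-bit} of a report is one if it ranks $b_{j+1}$ strictly above $a_{j+1}$, and zero otherwise.
Pair $j$ is \emph{settled} if both members report $\{a_j\}$ as their first class and $\{b_j\}$ as their second.
Let $c_j$ be the $j$-bit of agent $2j-1$ if pair $j$ is settled, and let $c_j=0$ otherwise.
Endow agent $2j-1$ with $a_j$ and agent $2j$ with $b_j$, but exchange these two endowments if $c_{j+1}=1$.
The mechanism $\Phi$ runs TCTC from this endowment with a fixed priority order.
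It is PE.
By individual rationality, the members of a settled pair keep their endowments.

Suppose that a coalition $Q$ with $|Q|<k$ manipulates $\Phi$.
The deviation changes some $c_j$, since TCTC with a fixed endowment is WGSP.
It changes fewer than $k$ of these values, because $c_j$ depends only on the reports of pair $j$.
Hence, there is a $j$ such that $c_j$ changes and $c_{j+1}$ does not.
Pair $j$ contains some $i\in Q$, has the same endowments at both profiles, and is settled at one of them.
If it is settled after the deviation, then $i$ receives her endowment and does not gain.
If it is settled at the true profile, then the owner of $a_j$ cannot gain and is not in $Q$.
She therefore keeps $a_j$ after the deviation, so $i$, who owns $b_j$, cannot gain either.
Both cases contradict the choice of $Q$.

Now take a strict profile in which, for each $j$, two agents rank $a_j$ first and $b_j$ second, one with each value of the $j$-bit.
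Let $w_j=1$ if $a_j$ goes to the one whose bit is one, and let $w_j=0$ otherwise.
Put $X=(-1)^{w_1+\cdots+w_k}$.
Under RSD, the $w_j$ are independent fair bits, and $X$ has mean zero.
Let $\Gamma$ be TCTC with no endowments exchanged.
By \Cref{cor:sym}, the values of $X$ under $\Gamma$ sum to zero over the $(2k)!$ assignments of agents to roles.

An individually rational, PE, and SP housing mechanism coincides with TTC on strict profiles \citep{Ma1994}.
Hence, the outcomes of $\Phi$ and $\Gamma$ depend only on who owns which object.
Group the role assignments according to which two agents occupy each pair of roles.
The set $C$ of settled pairs is constant within a group.
Index the $2^k$ assignments in a group by $\varepsilon\in\{0,1\}^k$, where $\varepsilon_j$ records the order within pair $j$ and equals $c_j$ when $j\in C$.
The outcome of $\Phi$ at $\varepsilon$ is the outcome of $\Gamma$ at $\varepsilon'$, where $\varepsilon'_j=\varepsilon_j+c_{j+1}$ modulo two.

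If some pair is not settled, then $\varepsilon\mapsto\varepsilon'$ is a bijection: starting from an index $j$ with $j+1\notin C$, we recover $\varepsilon_j,\varepsilon_{j-1},\ldots$ in turn.
Such a group contributes equally to the sums of $X$ under $\Phi$ and $\Gamma$.
In the one remaining group, all pairs are settled.
There, $\Gamma$ gives $w_j=\varepsilon_j$, so its values of $X$ sum to zero.
In contrast, $\Phi$ gives $w_j=\varepsilon_j+\varepsilon_{j+1}$ modulo two, so $X=1$ throughout the group.
Thus, $X$ has mean $2^k/(2k)!\ne0$ under the symmetrization of $\Phi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Abdulkadiro\u{g}lu and S\"onmez(1998)]{AS1998}
A.~Abdulkadiro\u{g}lu and T.~S\"onmez.
Random serial dictatorship and the core from random endowments in house allocation problems.
\emph{Econometrica}, 66(3):689--701, 1998.

\bibitem[Ahmad(2021)]{Ahmad2021}
G.~Ahmad.
Group incentive compatibility in the housing market problem with weak preferences.
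\emph{Games and Economic Behavior}, 126:136--162, 2021.

\bibitem[Alcalde-Unzu and Molis(2011)]{AM2011}
J.~Alcalde-Unzu and E.~Molis.
Exchange of indivisible goods and indifferences: The top trading absorbing sets mechanisms.
\emph{Games and Economic Behavior}, 73:1--16, 2011.

\bibitem[Bade(2020)]{Bade2020}
S.~Bade.
Random serial dictatorship: The one and only.
\emph{Mathematics of Operations Research}, 45(1):353--368, 2020.

\bibitem[Basteck(2025)]{Basteck2025}
C.~Basteck.
An axiomatization of the random priority rule.
arXiv:2506.17997, 2025.

\bibitem[Basteck and Ehlers(2025)]{BE2025}
C.~Basteck and L.~Ehlers.
On (constrained) efficiency of strategy-proof random assignment.
\emph{Econometrica}, 93, 2025.

\bibitem[Ben Zaquen and Holzman(2026)]{BH2026}
M.~Ben Zaquen and R.~Holzman.
The domain of RSD characterization by efficiency, symmetry, and strategy-proofness.
arXiv:2602.01224, 2026.

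\bibitem[Brandt et~al.(2023)]{BGR2023}
F.~Brandt, M.~Greger, and R.~Romen.
Towards a characterization of random serial dictatorship.
arXiv:2303.11976, 2023.

\bibitem[Carroll(2014)]{Carroll2014}
G.~Carroll.
A general equivalence theorem for allocation of indivisible objects.
\emph{Journal of Mathematical Economics}, 51:163--177, 2014.

\bibitem[Ehlers(2002)]{Ehlers2002}
L.~Ehlers.
Coalitional strategy-proof house allocation.
\emph{Journal of Economic Theory}, 105:298--317, 2002.

\bibitem[Erdil(2014)]{Erdil2014}
A.~Erdil.
Strategy-proof stochastic assignment.
\emph{Journal of Economic Theory}, 151:146--162, 2014.

\bibitem[Jaramillo and Manjunath(2012)]{JM2012}
P.~Jaramillo and V.~Manjunath.
The difference indifference makes in strategy-proof allocation of objects.
\emph{Journal of Economic Theory}, 147:1913--1946, 2012.

\bibitem[Kawase(2026)]{Kawase2026}
Y.~Kawase.
Top trading cycles with indifferences under matroid constraints.
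arXiv:2609.32337, 2026.

\bibitem[Knuth(1996)]{Knuth1996}
D.~E. Knuth.
An exact analysis of stable allocation.
\emph{Journal of Algorithms}, 20:431--442, 1996.

\bibitem[Ma(1994)]{Ma1994}
J.~Ma.
Strategy-proofness and the strict core in a market with indivisibilities.
\emph{International Journal of Game Theory}, 23:75--83, 1994.

\bibitem[McDiarmid(1975)]{McDiarmid1975}
C.~J.~H. McDiarmid.
Rado's theorem for polymatroids.
\emph{Mathematical Proceedings of the Cambridge Philosophical Society}, 78:263--281, 1975.

\bibitem[Murota(2003)]{Murota2003}
K.~Murota.
\emph{Discrete Convex Analysis}.
SIAM, 2003.

\bibitem[P\'apai(2000)]{Papai2000}
S.~P\'apai.
Strategyproof assignment by hierarchical exchange.
\emph{Econometrica}, 68:1403--1433, 2000.

\bibitem[Pathak and Sethuraman(2011)]{PS2011}
P.~A. Pathak and J.~Sethuraman.
Lotteries in student assignment: An equivalence result.
\emph{Theoretical Economics}, 6:1--17, 2011.

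\bibitem[Pycia and Troyan(2023)]{PT2023}
M.~Pycia and P.~Troyan.
Strategy-proof, efficient, and fair allocation: Beyond random priority.
Working paper, 2023.

\bibitem[Pycia and Troyan(2024)]{PT2024}
M.~Pycia and P.~Troyan.
The random priority mechanism is uniquely simple, efficient, and fair.
Working paper, 2024.

\bibitem[Suzuki et~al.(2023)]{Suzuki2023}
T.~Suzuki, A.~Tamura, K.~Yahiro, M.~Yokoo, and Y.~Zhang.
Strategyproof allocation mechanisms with endowments and M-convex distributional constraints.
\emph{Artificial Intelligence}, 315:103825, 2023.

\bibitem[Svensson(1994)]{Svensson1994}
L.-G. Svensson.
Queue allocation of indivisible goods.
\emph{Social Choice and Welfare}, 11:323--330, 1994.

\bibitem[Welsh(1971)]{Welsh1971}
D.~J.~A. Welsh.
Generalized versions of Hall's theorem.
\emph{Journal of Combinatorial Theory, Series B}, 10:95--101, 1971.

\end{thebibliography}

\end{document}
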